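\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}

\title{Products of normal, beta and gamma random variables:\\ Stein factors and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaunt found Stein identities for products of independent beta, gamma and centred normal random variables. We prove a quantitative converse with the optimal rate. For a product with $n$ gamma factors, $N$ normal factors and any number of beta factors, put $\nu=n$ if $N=0$ and $\nu=2n+N$ otherwise. If the identity holds up to an error $\delta$, then the largest possible distance from the product law has order $\delta$ for $1\le\nu\le3$, order $\delta$ times a logarithmic factor for $\nu=4$, and order $\delta^{1-\cos(2\pi/\nu)}$ times a logarithmic factor for $\nu\ge5$. The logarithmic factors are determined exactly. We also answer a question of Gaunt: the Stein equation for a product of normals, or of gammas, has a bounded solution for every bounded continuous test function if and only if there are at most four factors.
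\end{abstract}

\section{Introduction}

Stein's method \cite{stein} compares a random variable $V$ with a target $W$ through an operator $\A$ for which $\E\A f(W)=0$. Given a test function $h$, one solves the Stein equation
\begin{equation}\label{steineq}
\A f=h-\E h(W)
\end{equation}
and obtains $\E h(V)-\E h(W)=\E\A f(V)$. For the standard normal law, $\A f=f'-xf$ and the solution satisfies $\|f'\|\le4\|h\|$. The total variation distance is therefore at most a constant times $\sup_{\|f'\|\le1}|\E\A f(V)|$. An inequality of this kind is what turns a Stein identity into a tool for approximation. In this paper we find the best such inequality for products of beta, gamma and normal random variables.

\subsection{Products of independent normal, beta and gamma random variables}

Let $W$ be the product of independent variables $X_i\sim\mathrm{Beta}(a_i,b_i)$, $i\le m$, $Y_j\sim\Gamma(r_j,1)$, $j\le n$, and $N$ standard normal variables, where $n+N\ge1$. Other scale parameters change only our constants. Put
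\[
(q,\nu,I)=(1,\,n,\,[0,\infty))\quad\text{if }N=0,\qquad (q,\nu,I)=(2,\,2n+N,\,\R)\quad\text{if }N\ge1 .
\]
With $Tf=xf'$, the operators of Gaunt \cite[Table 1 and Section 2.2.2]{ngb} are
\[
\A f=\cL f-xQ(T)f,\qquad \cL f=x^{1-q}P(T)f,
\]
where, for $N=0$,
\[
P(s)=\prod_i(s+a_i)\prod_j(s+r_j),\qquad Q(s)=\prod_i(s+a_i+b_i),
\]
and, for $N\ge1$,
\[
P(s)=s^N\prod_i(s+a_i)(s+a_i-1)\prod_j(s+r_j)(s+r_j-1),\qquad Q(s)=\prod_i(s+a_i+b_i)(s+a_i+b_i-1).
\]
Their order is $D=qm+\nu$. Gaunt proved that $\E\A f(W)=0$ and used this identity to find the density of $W$. The identity was extended to further products by Gaunt, Mijoule and Swan \cite{gms}.

Much less is known in the other direction. Bounds on the solution of (\ref{steineq}), known as Stein factors, are classical for one factor. They are available for two normals \cite{pn} and for two gammas \cite[Proposition 2.8]{ngb}; see also Pek\"oz, R\"ollin and Ross \cite{prr13} for a related second order equation. The general case is posed as an open problem in \cite[Remark 2.10]{ngb}, and the case of three or more normals in \cite[Section 2.3.2]{pn}. The recent general theory of Rapin and Swan \cite{rs} concerns first order equations and lists product operators as a possible extension. We know of no earlier Stein factors for these operators in order three or higher.

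Qualitatively, Azmoodeh, Gasbarra and Gaunt \cite{agg} studied when $\A$ characterises $W$. They covered products of at most eight normals and three two-factor products. The question is closely related to the uniqueness of fixed points of power biasing followed by random scaling, studied by Pakes and Khattree \cite{pk} and Pakes \cite{pakes}. Pek\"oz, R\"ollin and Ross \cite{prr16} gave a quantitative form of such a fixed point characterisation for generalised gamma laws.

\subsection{Stability of the product Stein identities}

Unless we say otherwise, we assume that
\begin{equation}\label{Q0}
Q(0)\ne0 .
\end{equation}
This fails only if $N\ge1$ and some $a_i+b_i=1$. In that case $\A$ does not characterise $W$ at all (Corollary \ref{char}).

Let $\mathcal E$ be the space of continuous functions $\varphi$ on $I$ that are $C^D$ away from $0$ and for which $T\varphi,\dots,T^D\varphi$ extend continuously to $0$. The domain of $\A$ is $\cD=\mathcal E$ if $q=1$, and $\cD=\{c+x\varphi:c\in\R,\ \varphi\in\mathcal E\}$ if $q=2$. It contains $C^D(I)$. Write $\|h\|_k=\max_{j\le k}\sup_I|h^{(j)}|$. For an $I$-valued $V$ with $\E|V|^q<\infty$, define
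\begin{align*}
d_k(V,W)&=\sup\{|\E h(V)-\E h(W)|:h\in C^k(I),\ \|h\|_k\le1\},\\
\cS_k(V)&=\sup\{|\E\A f(V)|:f\in\cD,\ \|\cL f\|_k\le1,\ (q-1)|f(0)|\le1\}.
\end{align*}
Thus $d_0$ is twice the total variation distance and $d_1$ is the bounded Wasserstein distance. For the standard normal law $\cL f=f'$, so $\cS_0$ is the usual Stein discrepancy. Put
\[
u=u(x)=\frac{\nu}{q}|x|^{q/\nu},\qquad \rho=\frac{n+1}2+\sum_ib_i-\sum_jr_j,\qquad \kappa=\cos\frac{2\pi}{\nu}.
\]

\begin{table}[ht]
\centering
\caption{The growth rate $G$ and the stability modulus $\Phi$. Here $\ell=\log(1/\delta)$, and $G(u)=G(2)$ for $u<2$.}\label{tab}
\medskip
\begin{tabular}{lll}
\hline
Product & $G(u)$, $u\ge2$ & $\Phi(\delta)$\\
\hline
$\nu\le3$ & $1$ & $\delta$\\
$\nu=4$, $\rho\ne1$ & $u^{\max(\rho,1)}$ & $\delta\,\ell^{\max(\rho,1)}$\\
$\nu=4$, $\rho=1$ & $u\log u$ & $\delta\,\ell\log\ell$\\
$\nu\ge5$ & $u^\rho e^{\kappa u}$ & $(\delta\,\ell^{\rho})^{1-\kappa}$\\
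\hline
\end{tabular}
\end{table}

Our main result, Theorem \ref{main}, is that for every $k\ge0$,
\[
\sup\{d_k(V,W):\cS_k(V)\le\delta\}\asymp\Phi(\delta),\qquad\delta\downarrow0,
\]
with $\Phi$ as in Table \ref{tab}. For a product of $N$ normals, the modulus is $\delta$ if $N\le3$, is $\delta\log(1/\delta)$ if $N=4$, and is $(\delta\sqrt{\log(1/\delta)})^{1-\cos(2\pi/N)}$ if $N\ge5$. Theorem \ref{factors} gives the corresponding estimates for the Stein equation.

The thresholds have a simple origin. The equation $\A f=0$ has solutions that behave like $e^{\omega u}$, one for each $\nu$-th root of unity $\omega$. Centring $h$ removes the mode $\omega=1$. The next two modes decay if $\nu=3$, oscillate if $\nu=4$, and grow if $\nu\ge5$. In the last case (\ref{steineq}) usually has no bounded solution. We recover an approximation theorem by truncating the solution and showing that a small discrepancy forces $V$ to have a small tail.

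Our constants are not explicit. Pure beta products ($n=N=0$), whose equation is singular at $x=1$, are not treated.

\subsection{Outline of the paper}

Section 2 rewrites the Stein equation as an integral equation and bounds its solution. Section 3 contains the stability theorem, two consequences, and its proof. Two analytic estimates are proved in Appendix A. Appendix B states the result on linear differential systems that they use.

\medskip
\emph{Notation.} We write $\|h\|=\|h\|_0$, and $\|h\|_{k,s}$ for the norm $\|h\|_k$ taken over $I\cap[-s,s]$. The space $C_b^k(I)$ consists of those $h\in C^k(I)$ with $\|h\|_k<\infty$. The law of $|W|$ is $\mu$, and $\mu(h)=\E h(|W|)$. Positive constants $c,C$ depend only on $k$ and the parameters of $W$, and $A\asymp B$ means $cB\le A\le CB$. We often regard a function on a half-line as a function of $u$. Note that $G(v)\le CG(u)$ whenever $v\le u+1$.

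\section{The Stein equation for products of normal, beta and gamma random variables}

\subsection{Preliminary results}

For $r>0$ put $(T+r)^{-1}g(x)=\int_0^1t^{r-1}g(tx)\,\dd t$. Call a real rational function $\Theta$ \emph{admissible} if it is bounded at infinity and all its poles are real and negative. Partial fractions then give a finite signed measure $M_\Theta$ on $(0,1]$ with
\[
\Theta(T)g(x)=\int g(tx)\,M_\Theta(\dd t),\qquad \int t^s\,M_\Theta(\dd t)=\Theta(s).
\]
In particular,
\begin{equation}\label{avg}
(\Theta(T)g)'=\Theta(T+1)g',\qquad \|\Theta(T)g\|_{k,s}\le C\|g\|_{k,s}.
\end{equation}
Define
\[
\Psi(s)=\frac{Q(s+q-1)}{P(s+q-1)},\qquad Kg(x)=x^q\,\Psi(T)g(x).
\]
The value $Kg(x)$ depends only on the values of $g$ between $0$ and $x$.

\begin{lemma}\label{basic}
The following statements hold, whether or not $Q(0)=0$.

(i) The measure $M_\Psi$ is positive, and $M_\Psi([1-s,1])\ge cs^\nu$ for $0<s<1$.

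(ii) Every $g\in C(I)$ equals $\cL f$ for exactly one $f\in\cD$ with $(q-1)f(0)=0$, namely $f=x^{q-1}P(T+q-1)^{-1}g$. For any $f\in\cD$ and $g=\cL f$,
\begin{equation}\label{AK}
\A f=g-Kg-(q-1)Q(0)f(0)\,x ,
\end{equation}
and $f^{(q-1)}=\Theta(T)g$ for a fixed admissible $\Theta$.

(iii) $\mu(g)=\mu(Kg)$ for every Borel function $g\ge0$, and hence for every $\mu$-integrable $g$.

(iv) If $h$ is Borel and locally bounded, then $g-Kg=h$ has a unique locally bounded solution, $g=Rh:=\sum_{j\ge0}K^jh$. It is continuous if $h$ is. Moreover,
\[
H(x):=R1(x)=\sum_{j\ge0}\frac{|x|^{qj}}{\E|W|^{qj}} .
\]
\end{lemma}

\begin{proof}
(i) The function $\Psi$ is a product of $\nu$ factors $1/(s+r)$ and $qm$ factors $1+b/(s+a)$, with $a,b,r>0$. So $M_\Psi$ is positive. It dominates the image, under $(t_1,\dots,t_\nu)\mapsto t_1\cdots t_\nu$, of a product of $\nu$ measures of the form $t^{r-1}\dd t$. Restricting each $t_j$ to $[1-s/(2\nu),1]$ gives the bound.

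(ii) The zeros of $P(s+q-1)$ are negative. For $r>0$, no nonzero solution of $(T+r)\varphi=0$ is bounded near $0$. Hence $P(T+q-1)$ maps $\mathcal E$ bijectively onto $C(I)$. This proves the claims for $q=1$, with $\Theta=1/P$. For $q=2$, write $f=f(0)+x\varphi$ and use $T(x\varphi)=x(T+1)\varphi$ and $P(0)=0$. Then $g=P(T+1)\varphi$ and $f'=(T+1)\varphi$, and the claims follow with $\Theta(s)=(s+1)/P(s+1)$.

(iii) The Mellin transforms of the factors give $\E|W|^s=\Psi(s)\E|W|^{s+q}$ for $\operatorname{Re}s\ge0$. Since $K|x|^s=\Psi(s)|x|^{s+q}$, the finite measures $\mu$ and $g\mapsto\mu(Kg)$ on $(0,\infty)$ have the same Mellin transform on the imaginary axis. They therefore coincide.

(iv) The same formulas give $K^j1=|x|^{qj}/\E|W|^{qj}$. As $\Psi(qj)\to0$, the series for $H$ converges locally uniformly. Existence, continuity and uniqueness follow from the positivity of $K$.
\end{proof}

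By (\ref{AK}),
\begin{equation}\label{Sform}
\cS_k(V)=\sup_{\|g\|_k\le1}|\E(g-Kg)(V)|+(q-1)|Q(0)\,\E V| .
\end{equation}

\emph{Reduction to $N=0$.} Suppose that $N\ge1$. By the duplication formula for the gamma function, as in the proof of \cite[Theorem 3.1]{ngb}, $W^2/2^\nu$ is distributed as a beta-gamma product. Its $2m$ beta factors have parameters $(a_i/2,b_i/2)$ and $((a_i+1)/2,b_i/2)$. Its $\nu$ gamma factors have shapes $r_j/2$, $(r_j+1)/2$, and $1/2$ repeated $N$ times. On either half-line, the substitution $t=x^2/2^\nu$ turns $K$ into the operator $K$ of this product. It preserves $u$, $\nu$ and $\rho$. In proving statements about $K$ and $\mu$ on a half-line, we may therefore take $N=0$.

\subsection{Growth of the solution}

Let $N=0$. For a locally bounded $g$, define
\begin{equation}\label{Fj}
F_0=\prod_{i=1}^m\big(1+b_i(T+a_i)^{-1}\big)g,\qquad F_j=(T+r_j)^{-1}F_{j-1},\qquad w_j=x^{j/\nu}F_j\quad(1\le j\le\nu).
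\end{equation}
Then $Kg=xF_\nu=w_\nu$. The next proposition is proved in Appendix A. By the reduction above, it also applies on each half-line when $N\ge1$.

\begin{proposition}\label{growth}
Let $h$ be bounded and continuous on $[0,\infty)$, and let $g=Rh$.

(i) There is a constant $c_0>0$, independent of $h$, such that $g=(c_0\mu(h)+o(1))u^\rho e^u$ as $u\to\infty$. For large $u$, the measure $\mu$ has a density with respect to $\dd u$ that is $\asymp u^{-\rho}e^{-u}$.

(ii) If $\mu(h)=0$, then $|g|+\sum_{j=1}^\nu|w_j|\le C\|h\|G(u)$.

(iii) Let $\nu\ge4$ and $\tau=\sin(2\pi/\nu)$. There is a real smooth $h$ with $\mu(h)=0$ such that, for some $A>0$ and $\alpha\in\R$,
\[
Rh=G(u)\big(A\cos(\tau u+\alpha)+o(1)\big),\qquad u\to\infty .
\]
This $h$ vanishes near $0$, and for large $u$ it equals either $0$ or $\cos u$. It has compact support if $\nu\ge5$.
\end{proposition}

Derivatives are handled by the following lemma, also proved in Appendix A.

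\begin{lemma}\label{deriv}
Let $h\in C^k(I)$ and $g=Rh$. Then $g\in C^k(I)$.

(i) If $\nu\ge q$, then $\|g\|_{k,s}+\|Kg\|_{k+q,s}\le C(\|h\|_{k,s}+\|g\|_{0,s})$ for all $s\ge1$.

(ii) If $\nu=1$, $q=2$, $h\in C_b^k(\R)$ and $\mu(h)=\mu(h(-\,\cdot))=0$, then $\|g\|_k\le C\|h\|_k$.
\end{lemma}

\subsection{Stein factors}

\begin{theorem}\label{factors}
For each $h\in C_b^k(I)$, the Stein equation (\ref{steineq}) has a solution $f\in\cD$ with
\begin{equation}\label{env}
|f(0)|\le C\|h\|,\qquad \max_{j\le k}|(\cL f)^{(j)}(x)|\le C\|h\|_k\,G(u(x)).
\end{equation}

(i) If $\nu\le3$, then $\|\cL f\|_k+\|f^{(q-1)}\|_k\le C\|h\|_k$.

(ii) If $m=0$ and $\nu\le4$, then $\|f\|_{k+q-1}\le C\|h\|_k$.

(iii) If $\nu\ge5$, there is $h\in C_c^\infty(0,\infty)$ for which every solution $f\in\cD$ of (\ref{steineq}) satisfies $\limsup_{x\to\infty}e^{-\kappa'u}|f(x)|=\infty$ for all $\kappa'<\kappa$.
\end{theorem}

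\begin{proof}
We first arrange that the right-hand side has mean zero on each half-line. If $q=2$, fix an even $f_*\in C_c^\infty(\R)$ that equals $1$ near $0$, and let $h_*=\A f_*$. Both $\cL f_*$ and $h_*$ are smooth, odd and compactly supported. By (\ref{AK}), Lemma \ref{basic}(iii) and (\ref{Q0}),
\[
\mu(h_*)=-Q(0)\E|W|\ne0 .
\]
Put $\gamma=\mu(h-\E h(W))/\mu(h_*)$. If $q=1$, put $f_*=h_*=0$ and $\gamma=0$. In both cases let
\begin{equation}\label{h0}
h_0=h-\E h(W)-\gamma h_* .
\end{equation}
Then $|\gamma|\le C\|h\|$, $\|h_0\|_k\le C\|h\|_k$ and $\mu(h_0)=0$. If $q=2$, then $\E h_0(W)=0$ and the symmetry of $W$ also give $\mu(h_0(-\,\cdot))=0$.

Let $g=Rh_0$. Proposition \ref{growth}(ii) and Lemma \ref{deriv} give
\begin{equation}\label{genv}
\max_{j\le k}|g^{(j)}(x)|\le C\|h\|_kG(u(x)).
\end{equation}
Let $f_0$ be the function associated with $g$ in Lemma \ref{basic}(ii). Then $f=f_0+\gamma f_*$ solves (\ref{steineq}) and satisfies (\ref{env}).

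(i) Here $G=1$. Apply (\ref{avg}) to $f^{(q-1)}=\Theta(T)\cL f$.

(ii) Here $Q=1$. If $\nu\le3$, then $xf=\cL f-h+\E h(W)$ is bounded by $C\|h\|$, and the claim follows from (i) and the bound on $f(0)$.

Let $\nu=4$. On $|x|\le1$, use $f^{(q-1)}=\Theta(T)\cL f$ again. On $|x|\ge1$, we have $f_0=Kg/x$. By Lemma \ref{deriv}(i), the derivatives of $Kg$ up to order $k+q$ are at most $C\|h\|_kG(u)$ in absolute value. It remains to see that $G(u)\le C|x|$. If $q=1$, then $|x|\asymp u^4$ and $\rho<5/2$. If $q=2$, then $|x|\asymp u^2$ and $(n,N)$ is $(0,4)$ or $(1,2)$, so that $\rho<1$.

(iii) Take $h$ from Proposition \ref{growth}(iii), extended by zero to $x<0$. Then $\E h(W)=0$. Suppose that $f\in\cD$ and $\A f=h$, and put $\gamma=(q-1)f(0)$. By (\ref{AK}),
\[
\cL(f-\gamma f_*)=R(h-\gamma h_*).
\]
Apply Proposition \ref{growth}(i) if $\gamma\ne0$, and Proposition \ref{growth}(iii) if $\gamma=0$. In both cases there are arbitrarily large $L$ such that $\cL f$ has constant sign and $|\cL f|\ge cG(L)$ on $\{x>0:L\le u\le L+1\}$.

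In the variable $u$, the coefficients of $\cL$ and their derivatives grow at most polynomially. Integrate $\cL f$ against a translate of a fixed nonnegative bump function and integrate by parts. This gives $G(L)\le CL^C\sup_{L\le u\le L+1}|f|$, which proves (iii).
\end{proof}

\begin{remark}
For a product of gammas alone, or of normals alone, the restriction to $\cD$ in (iii) is harmless. Suppose that $f$ solves the equation on $(0,\infty)$ and is bounded near $0$. Then $\cL f=h+xf$ extends continuously to $0$. So $f$ differs from the function in Lemma \ref{basic}(ii) by an element of the kernel of $P(T)$ that is bounded near $0$. This kernel is spanned by functions $x^{-r_j}\log^ix$ in the gamma case and $\log^ix$ in the normal case. The difference is therefore zero in the first case and constant in the second. The proof of (iii) uses only $x>0$, so it applies to $f$.

Thus these Stein equations have bounded solutions for all bounded continuous $h$ exactly when there are at most four factors. This answers the questions in \cite{pn,ngb} positively for three and four factors, and negatively for five or more.
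\end{remark}

\section{Sharp stability of the product Stein identities}

\subsection{The stability theorem}

Throughout this section $V$ is $I$-valued and, unless we say otherwise, $\E|V|^q<\infty$.

\begin{theorem}\label{main}
For each $k\ge0$ there are $c,C,\delta_0>0$ such that, for $0<\delta\le\delta_0$,
\[
c\,\Phi(\delta)\le\sup\{d_k(V,W):\cS_k(V)\le\delta\}\le C\,\Phi(\delta).
\]
If $\nu\le3$, then $d_k(V,W)\le C\cS_k(V)$ for every $V$.

The lower bound holds even for variables that satisfy $\cS_0(V)\le\delta$ and $\E|V|^q=\E|W|^q$, and that are symmetric when $N\ge1$. If $\nu\ge4$, we may also require the density of $V$ to lie between $1/2$ and $3/2$ times that of $W$.
\end{theorem}

By the last sentence, no tail bound satisfied by $W$ up to a constant factor can improve the rate. The theorem describes the worst case, and particular sequences may converge faster. We give two consequences before the proof.

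\begin{corollary}\label{char}
The variable $V$ has the law of $W$ if and only if $\E\A f(V)=0$ for all $f\in C_c^\infty(\R)$. If $m=0$, the moment assumption on $V$ can be dropped. If (\ref{Q0}) fails, then $|W|$ also satisfies the identity, so $\A$ does not characterise $W$.
\end{corollary}

\begin{proof}
Necessity follows from (\ref{AK}) and Lemma \ref{basic}(iii), together with $\E W=0$ when $q=2$. The same two facts show that $|W|$ satisfies the identity if $Q(0)=0$.

For sufficiency, first extend the identity to $C_c^D(\R)$ by mollification. Let $\chi\in C_c^\infty(\R)$ be nonnegative and equal to $1$ on $[-1,1]$. Let $f\in\cD$ with $\|\cL f\|_D\le1$. By Lemma \ref{basic}(ii), $f\in C^D(I)$ and $T^jf=O((1+|x|)^{q-1})$ for $j\le D$. Hence $\A(f\chi(\cdot/s))=O((1+|x|)^q)$, uniformly in $s\ge1$. Letting $s\to\infty$ gives $\E\A f(V)=0$. Thus $\cS_D(V)=0$, and $d_D(V,W)=0$ by Theorem \ref{main}.

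If $m=0$, take $f=x^{q-1}\chi(x/s)$. Then $\cL f$ is bounded uniformly in $s$, so $\E[V^q\chi(V/s)]=\E\cL f(V)$ is bounded. Hence $\E|V|^q<\infty$.
\end{proof}

Suppose now that $\E|V|^q=\E|W|^q$, and that $\E V=0$ if $N\ge1$. Then $\E K1(V)=1$, so $\E g(V^*)=\E Kg(V)$ defines the law of a random variable $V^*$. For one normal factor this is the zero bias transform of Goldstein and Reinert \cite{gr}. For $N$ normal factors it is Gaunt's zero bias transform of order $N$, from which he derived approximation bounds when $N=2$ \cite{pn}. By (\ref{Sform}), $\cS_k(V)=d_k(V,V^*)$, and Theorem \ref{main} gives the following bounds.

\begin{corollary}
For any coupling of $V$ and $V^*$, and $0<\delta\le\delta_0$,
\[
\mathbb P(V\ne V^*)\le\delta/2\ \Longrightarrow\ d_0(V,W)\le C\Phi(\delta),\qquad
\E|V-V^*|\le\delta\ \Longrightarrow\ d_1(V,W)\le C\Phi(\delta).
\]
\end{corollary}

\subsection{Proof of the upper bound}

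If $\nu\le3$, the bound is immediate from (\ref{env}). Assume from now on that $\nu\ge4$. Let $x_L>0$ be defined by $u(x_L)=L$. We first show that the discrepancy controls the tail of $V$.

\begin{lemma}\label{tail}
For all large $L$,
\[
\E\big[(1+u(V)-L)^\nu\mathbf 1\{u(V)>L\}\big]\le C\big(\cS_k(V)+L^{-\rho}e^{-L}\big).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/H(x_L)$. By Proposition \ref{growth}(i), $\varepsilon\asymp L^{-\rho}e^{-L}$. Let
\[
g=1-\exp(-\varepsilon H).
\]
The function $H$ increases with $|x|$, so Lemma \ref{deriv}(i) gives $|H^{(j)}|\le CH$ for $j\le k$. By the chain rule, each $g^{(j)}$ with $1\le j\le k$ is bounded by $Ce^{-\varepsilon H}\sum_{i=1}^j(\varepsilon H)^i$. Thus $\|g\|_k\le C$, uniformly in $L$.

Since $(1-e^{-s})/s$ is decreasing, we have $g(tx)\ge g(x)H(tx)/H(x)$ for $0<t\le1$. As $K$ is positive and $KH=H-1$,
\begin{equation}\label{super}
Kg\ge g-g/H\ge g-\varepsilon\quad\text{on }I.
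\end{equation}
Next, $g\ge1/2$ on $\{u\ge L\}$. For $u>L$ we have $1-x_L/|x|\ge(u-L)/u$, because $\nu\ge q$. Since $|x|^q\asymp u^\nu$, Lemma \ref{basic}(i) gives
\[
Kg(x)\ge\tfrac12|x|^qM_\Psi\big([x_L/|x|,1]\big)\ge c(u-L)^\nu .
\]
Choose a constant $L_0\ge1$ with $cL_0^\nu\ge2$. Using $g\le1$ for $u>L+L_0$ and (\ref{super}) elsewhere, we obtain
\[
Kg-g+\varepsilon\ge\tfrac c2(1+u-L-L_0)^\nu\,\mathbf 1\{u>L+L_0\}.
\]
Evaluate at $V$, take expectations, use (\ref{Sform}), and replace $L$ by $L-L_0$.
\end{proof}

For small $\delta$, let $L$ be the large solution of
\begin{equation}\label{L}
L^{-\rho}e^{-L}=\delta .
\end{equation}
Then $L\sim\log(1/\delta)$ and $e^{\kappa L}=(\delta L^\rho)^{-\kappa}$. In every row of Table \ref{tab} it follows that
\begin{equation}\label{GPhi}
\delta\,G(L)\asymp\Phi(\delta).
\end{equation}

Suppose that $\cS_k(V)\le\delta$ and $\|h\|_k\le1$. Define $h_0$ by (\ref{h0}) and let $g=Rh_0$. Take a smooth cutoff $\chi$ that equals $1$ for $|x|\le x_L$ and $0$ for $|x|\ge x_L+1$, with $\|\chi\|_k\le C$. Put $\hat g=\chi g$. For large $L$ we have $u(x_L+1)\le L+1$, so (\ref{genv}) gives $\|\hat g\|_k\le CG(L)$. Also, $\hat g-K\hat g=h_0$ on $\{u\le L\}$. We claim that
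\begin{equation}\label{cut}
|K\hat g|\le CG(L)(1+u-L)^\nu\quad\text{on }\{u>L\}.
\end{equation}

It suffices to prove this on one half-line with $N=0$. Let $\hat F_j$ be the functions (\ref{Fj}) formed from $\hat g$. Then $|\hat F_0|\le CG(L)$ everywhere. For $j\ge1$, $\hat F_j(x_L)=F_j(x_L)$, and Proposition \ref{growth}(ii) bounds its absolute value by $CG(L)L^{-j}$. For $x\ge x_L$,
\[
\hat F_j(x)=(x_L/x)^{r_j}\hat F_j(x_L)+x^{-r_j}\int_{x_L}^xt^{r_j-1}\hat F_{j-1}(t)\,\dd t ,
\]
and $x^{-r_j}\int_{x_L}^xt^{r_j-1}\dd t\le C(1-L/u)$. Induction on $j$ gives
\[
|\hat F_j(x)|\le CG(L)\big(L^{-1}+1-L/u\big)^j .
\]
Since $x=(u/\nu)^\nu$, we get $|K\hat g|=x|\hat F_\nu|\le CG(L)(u/L+u-L)^\nu$. This proves (\ref{cut}).

We can now write
\[
h-\E h(W)=\gamma\A f_*+(\hat g-K\hat g)+e ,
\]
where $e=0$ for $u\le L$ and $|e|\le CG(L)(1+u-L)^\nu$ for $u>L$. At $V$, the first term has expectation at most $C\delta$ in absolute value, and the second at most $CG(L)\delta$. By Lemma \ref{tail} and (\ref{L}), $\E|e(V)|\le CG(L)\delta$. The upper bound follows from (\ref{GPhi}). \hfill$\square$

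\subsection{Proof of the lower bound}

First let $\nu\le3$. Let $V_1$ have constant modulus $(\E|W|^q)^{1/q}$, with a symmetric sign if $q=2$. Let $V$ be the mixture of $V_1$ and $W$ that gives weight $t=\delta/(1+\cS_0(V_1))$ to $V_1$. Then $\cS_0(V)=t\cS_0(V_1)\le\delta$ and $d_k(V,W)=t\,d_k(V_1,W)\ge c\delta$.

Now let $\nu\ge4$, and define $L$ by (\ref{L}). We construct a perturbation of $\mu$, working on the half-line with $N=0$. The following estimate will ensure that the perturbed measure is positive.

\begin{lemma}\label{kernel}
If $\varphi\ge0$ is bounded and Borel, then $KR\varphi\le Cu^\rho e^u\mu(\varphi)$ for all large $u$. The constant and the range of $u$ do not depend on $\varphi$.
\end{lemma}

\begin{proof}
Fix $x$, and let $g=R\varphi$ and $\hat g=g\mathbf 1_{[0,x]}$. On $[0,x]$ we have $\hat g-K\hat g=\varphi$. Since $\mu(\hat g)=\mu(K\hat g)$,
\[
\mu(\varphi)\ge\mu(\varphi\mathbf 1_{[0,x]})=\int_{(x,\infty)}K\hat g\,\dd\mu .
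\]
The function $t^{r_\nu}\hat F_\nu(t)=\int_0^ts^{r_\nu-1}\hat F_{\nu-1}(s)\,\dd s$ is nondecreasing. Hence $K\hat g(t)\ge2^{-r_\nu}Kg(x)$ for $x<t\le2x$. Finally, $\mu((x,2x])\ge cu^{-\rho}e^{-u}$ by Proposition \ref{growth}(i).
\end{proof}

Let $h$ be the function of Proposition \ref{growth}(iii). In the variable $u$, as $L\to\infty$ and uniformly for $t\in[0,1]$,
\[
\frac{H(L+t)}{H(L)}=e^t+o(1),\qquad \frac{Rh(L+t)}{G(L)}=Ae^{\kappa t}\cos(\tau t+\tau L+\alpha)+o(1).
\]
Let $\psi_L$ be the component of $Rh(L+\cdot)/G(L)$ that is orthogonal in $L^2[0,1]$ to $1$ and to $H(L+\cdot)$. The functions $1$, $e^t$, $e^{\kappa t}\cos\tau t$ and $e^{\kappa t}\sin\tau t$ are linearly independent. So, for large $L$,
\[
\sup|\psi_L|\le C,\qquad \int_0^1\psi_L^2\ge c .
\]
For a small constant $\varepsilon>0$, define finite signed measures $\vartheta$ and $\eta$ by
\[
\vartheta(\dd u)=\varepsilon\delta\,\psi_L(u-L)\mathbf 1_{[L,L+1]}(u)\,\dd u,\qquad \eta(\varphi)=\vartheta(R\varphi).
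\]
The measure $\eta=\sum_j\vartheta K^j$ is supported on $\{u\le L+1\}$. It satisfies
\begin{equation}\label{eta}
\eta(1)=\vartheta(H)=0,\qquad \eta(g-Kg)=\vartheta(g),\qquad \eta(h)=\varepsilon\delta\,G(L)\int_0^1\psi_L^2 ,
\end{equation}
where $g$ is any bounded Borel function.

By (\ref{L}) and Proposition \ref{growth}(i), $|\vartheta|\le C\varepsilon\mu$. The total mass of $|\vartheta|$ is at most $C\varepsilon\delta$. For bounded Borel $\varphi\ge0$, Lemma \ref{kernel} therefore gives
\[
|\eta(\varphi)|\le|\vartheta|(\varphi)+|\vartheta|(KR\varphi)\le C\varepsilon\mu(\varphi)+C\varepsilon\delta L^\rho e^L\mu(\varphi)\le C\varepsilon\mu(\varphi).
\]
Fix $\varepsilon$, independently of $\delta$, so small that $|\eta|\le\mu/2$ and $|\vartheta|$ has mass at most $\delta$. Then $\mu+\eta$ is a probability measure.

Return to the original variable $x$. Let $|V|$ have law $\mu+\eta$, and give $V$ an independent symmetric sign if $q=2$. Applying (\ref{eta}) on each half-line and using (\ref{Sform}), we find $\cS_0(V)\le\delta$. Taking $g=1$ and using $\vartheta(1)=0$ gives $\E|V|^q=\E|W|^q$.

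Extend $h$ evenly if $q=2$. Since $q<\nu$, all derivatives of $u(x)$ are bounded away from the origin, so $h\in C_b^k(I)$. By (\ref{eta}) and (\ref{GPhi}),
\[
d_k(V,W)\ge\frac{\eta(h)}{\|h\|_k}\ge c\,\delta G(L)\ge c\,\Phi(\delta).
\]
This completes the proof of Theorem \ref{main}. \hfill$\square$

\appendix
\section{Further proofs}

\noindent\emph{Proof of Proposition \ref{growth}.} We have $N=0$ and $\nu=n$. By linearity we may allow $h$ to be complex.

\emph{Step 1: a first order system.} Define $z_i=(T+a_i)^{-1}(g+\sum_{l<i}b_lz_l)$ for $1\le i\le m$. Then $F_0=g+b\cdot z$, where $b\cdot z=\sum_ib_iz_i$, and $g=h+w_\nu$. Since $T=(u/\nu)\,\dd/\dd u$ and $x^{1/\nu}=u/\nu$, differentiation with respect to $u$ gives
\begin{align*}
w_1'&=h+w_\nu+b\cdot z+\frac{1-\nu r_1}{u}\,w_1,\\
w_j'&=w_{j-1}+\frac{j-\nu r_j}{u}\,w_j\qquad(2\le j\le\nu),\\
z_i'&=\frac{\nu}{u}\Big(h+w_\nu+\sum_{l<i}b_lz_l-a_iz_i\Big).
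\end{align*}
Write the homogeneous part as $\xi'=(A_0+A_1/u)\xi$, with $\xi=(w,z)$.

For each $\omega$ with $\omega^\nu=1$, the vector $v_\omega$ with $w_j=\omega^{-j}$ and $z=0$ is an eigenvector of $A_0$ with eigenvalue $\omega$. The corresponding left eigenvector is
\[
l_\omega(\xi)=\frac1\nu\Big(\sum_j\omega^jw_j+b\cdot z\Big),\qquad l_\omega(v_\omega)=1 .
\]
We compute
\[
l_\omega(A_1v_\omega)=\frac1\nu\Big(\sum_j(j-\nu r_j)+\nu\sum_ib_i\Big)=\rho .
\]
The kernel of $A_0$ has dimension $m$. It consists of the vectors with $w_j=0$ for $j<\nu$ and $w_\nu=-b\cdot z$. Thus $A_0$ is diagonalisable, and $z$ gives the coordinates of the spectral projection onto its kernel. The corresponding block $J$ of $A_1$ is
\[
(Jz)_i=-\nu\Big((a_i+b_i)z_i+\sum_{l>i}b_lz_l\Big).
\]
It is triangular, with negative eigenvalues.

\emph{Step 2: decoupling.} Apply Appendix B in this eigenbasis. For $u\ge u_0$ we obtain coordinates $\zeta_\omega\in\mathbb C$ and $\zeta_0\in\mathbb C^m$, independent of $h$ as linear functions of $\xi$, such that
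\begin{gather*}
\xi=\sum_\omega\big(v_\omega+O(u^{-1})\big)\zeta_\omega+O(|\zeta_0|),\\
\zeta_\omega'=\big(\omega+\rho/u+O(u^{-2})\big)\zeta_\omega+\beta_\omega h,\qquad \beta_\omega(u)=\omega/\nu+O(u^{-1}),\\
\zeta_0'=\big(J/u+O(u^{-2})\big)\zeta_0+O(u^{-1})h .
\end{gather*}
The last forcing term is $O(u^{-1})h$ because $h$ enters the equations for $z$ only at that order. Since $|g|\le\|h\|H$, we have $|\xi|\le C\|h\|$ for $u\le u_0$.

In the variable $t=\log u$, the equation for $\zeta_0$ has matrix $J+O(e^{-t})$ and forcing $O(\|h\|)$. The eigenvalues of $J$ are negative, so variation of constants and Gronwall's inequality give $|\zeta_0|\le C\|h\|$.

Each scalar homogeneous equation has a nowhere vanishing solution $\phi_\omega=u^\rho e^{\omega u}(1+O(u^{-1}))$, and
\begin{equation}\label{voc}
\zeta_\omega(u)=\phi_\omega(u)\Lambda_\omega(h;u),\qquad
\Lambda_\omega(h;u)=\frac{\zeta_\omega(u_0)}{\phi_\omega(u_0)}+\int_{u_0}^u\frac{\beta_\omega h}{\phi_\omega}\,\dd v .
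\end{equation}
It follows that
\[
|\zeta_\omega|\le C\|h\|\times
\begin{cases}
1,&\operatorname{Re}\omega<0,\\
u^\rho\big(1+\int_{u_0}^uv^{-\rho}\,\dd v\big),&\operatorname{Re}\omega=0,\\
u^\rho e^{u\operatorname{Re}\omega},&\operatorname{Re}\omega>0.
\end{cases}
\]
Hence $|\zeta_\omega|\le C\|h\|G(u)$ for every $\omega\ne1$. If $\nu\ge4$, then $\zeta_\omega=o(G)$ for $\omega\notin\{1,e^{\pm2\pi i/\nu}\}$. For $\omega=1$, the limit $\Lambda(h)=\Lambda_1(h;\infty)$ exists, and estimating the tail of the integral gives $\zeta_1=\Lambda(h)\phi_1+O(\|h\|)$. We conclude that
\begin{equation}\label{dom}
\xi=\Lambda(h)\,u^\rho e^u\big(v_1+O(u^{-1})\big)+O(\|h\|G(u)).
\end{equation}

\emph{Step 3: identification of $\Lambda$.} By the arithmetic-geometric mean inequality, $u(W)\le Y_1+\dots+Y_n$. So $\E e^{su(W)}<\infty$ for all $s<1$, and $G(u)$ is $\mu$-integrable. If $\Lambda(h)=0$, then $g$ is $\mu$-integrable by (\ref{dom}). Lemma \ref{basic}(iii) then gives $\mu(h)=\mu(g)-\mu(Kg)=0$.

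In particular $c_0:=\Lambda(1)\ne0$, and $c_0>0$ because $H>0$. Applying the same argument to $h-\Lambda(h)/c_0$ shows that
\[
\Lambda(h)=c_0\,\mu(h).
\]
With (\ref{dom}), this proves (ii) and the first statement of (i). If $h$ is supported in $\{u>u_0\}$, then $\xi(u_0)=0$. So (\ref{voc}) shows that $\mu$ has density $\beta_1/(c_0\phi_1)$ there, which completes (i).

\emph{Step 4: proof of (iii).} Let $\omega=e^{2\pi i/\nu}=\kappa+i\tau$. Suppose first that $\nu\ge5$, or that $\nu=4$ and $\rho>1$. By their asymptotics, $\beta_\omega/\phi_\omega$ is not a constant multiple of the real function $\beta_1/\phi_1$. So there is a real $h\in C_c^\infty(u_0,\infty)$ with
\[
\int\beta_1h/\phi_1=0,\qquad \int\beta_\omega h/\phi_\omega\ne0 .
\]
Then $\mu(h)=0$, and $\Lambda_\omega(h;u)$ and $\Lambda_{\bar\omega}(h;u)$ are constant for large $u$.

Suppose next that $\nu=4$ and $\rho\le1$. Take a smooth $h$ that vanishes near $0$ and equals $\cos u$ for large $u$, and adjust it on a compact set so that $\mu(h)=0$. Then
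\[
\Lambda_{\pm i}(h;u)=\Big(\pm\frac i8+o(1)\Big)\int_1^uv^{-\rho}\,\dd v ,
\]
and $u^\rho\int_1^uv^{-\rho}\dd v$ is asymptotic to a positive multiple of $G(u)$.

The $w_\nu$-coordinate of every $v_\omega$ is $1$. In both cases we therefore have
\[
g=G(u)\big(B_+e^{i\tau u}+B_-e^{-i\tau u}+o(1)\big),\qquad B_+\ne0 .
\]
Since $g$ is real, $B_-=\overline{B_+}$. This proves (iii). \hfill$\square$

\bigskip
\noindent\emph{Proof of Lemma \ref{deriv}.} (i) We have
\[
(Kg)^{(q)}=(T+1)\cdots(T+q)\Psi(T)g .
\]
The rational function on the right is admissible because $\nu\ge q$. By (\ref{avg}), if $g\in C^j(I)$ then $Kg\in C^{j+q}(I)$ and $\|(Kg)^{(q)}\|_{j,s}\le C\|g\|_{j,s}$. Also $\|Kg\|_{0,s}\le\|g\|_{0,s}+\|h\|_{0,s}$. When $q=2$, the first derivative is controlled by the inequality $\|\varphi'\|_{0,s}\le2\|\varphi\|_{0,s}+\|\varphi''\|_{0,s}$, valid for $s\ge1$. Thus
\[
\|Kg\|_{j+q,s}\le C(\|g\|_{j,s}+\|h\|_{0,s}).
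\]
Since $g=h+Kg$, the result follows by induction on $j$.

(ii) We use the iterative technique of D\"obler, Gaunt and Vollmer \cite{dgv}. Here $(Kg)'=x(T+2)\Psi(T)g$, and $(s+2)\Psi(s)$ is admissible. By induction, $g\in C^k(\R)$ whenever $h\in C^k(\R)$. Under the hypotheses of (ii), Proposition \ref{growth}(ii) gives $\|g\|\le C\|h\|$. The same induction then shows that $g',\dots,g^{(k)}$ grow at most polynomially.

Put $K_j=x^2\Psi(T+j)$. Differentiating $g-Kg=h$ gives
\[
g^{(j)}-K_jg^{(j)}=h_j:=h^{(j)}+2jx\,\Psi(T+j-1)g^{(j-1)}+j(j-1)\Psi(T+j-2)g^{(j-2)} .
\]
Suppose that $g^{(i)}$ and $h_i$ are bounded by $C\|h\|_k$ for $i<j$. Then so is $K_{j-1}g^{(j-1)}=g^{(j-1)}-h_{j-1}$. Dividing by $x$ bounds the middle term of $h_j$ for $|x|\ge1$, and (\ref{avg}) bounds it for $|x|\le1$. Hence $\|h_j\|\le C\|h\|_k$.

On each half-line, the substitution $t=x^2/2$ turns $K_j$ into the operator $K$ of a beta-gamma product with one gamma factor. Its parameters are those of the reduction in Section 2.1, with each first beta parameter and the gamma shape increased by $j/2$. Since $g^{(j)}$ grows polynomially, Proposition \ref{growth}(i) forces $h_j$ to have mean zero under this law. Proposition \ref{growth}(ii), with $G=1$, then gives $\|g^{(j)}\|\le C\|h\|_k$. \hfill$\square$

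\section{Block diagonalisation of linear systems}

We use the following special case of Sibuya's splitting theorem. It is obtained by repeated application of Wasow \cite[Theorem 12.2]{wasow}.

\medskip
\emph{Let $A_0=\mathrm{diag}(\lambda_1\mathrm{Id},\dots,\lambda_p\mathrm{Id})$ be block diagonal, with the $\lambda_l$ distinct, and let $A_1$ be a constant matrix. Then there are $u_0>0$ and a smooth invertible matrix function $S$ on $[u_0,\infty)$, with
\[
S(u)=\mathrm{Id}+S_1/u+O(u^{-2}),\qquad S'(u)=O(u^{-2}),
\]
such that the substitution $\xi=S\zeta$ transforms $\xi'=(A_0+A_1/u)\xi$ into a system that is block diagonal for the same blocks.}

\medskip
The matrix of the new system is
\[
S^{-1}(A_0+A_1/u)S-S^{-1}S'=A_0+\frac{A_1+A_0S_1-S_1A_0}{u}+O(u^{-2}).
\]
The diagonal blocks of $A_0S_1-S_1A_0$ vanish. The $l$-th block of the new system is therefore $\lambda_l\mathrm{Id}+(A_1)_{ll}/u+O(u^{-2})$.

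\begin{thebibliography}{99}

\bibitem{agg} Azmoodeh, E., Gasbarra, D. and Gaunt, R. E. An asymptotic approach to proving sufficiency of Stein characterisations. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{20} (2023). arXiv:2109.08579.

\bibitem{dgv} D\"obler, C., Gaunt, R. E. and Vollmer, S. J. An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.} \textbf{22} (2017). arXiv:1510.02623.

\bibitem{pn} Gaunt, R. E. On Stein's method for products of normal random variables and zero bias couplings. \emph{Bernoulli} \textbf{23} (2017), 3311--3345. arXiv:1309.4344.

\bibitem{ngb} Gaunt, R. E. Products of normal, beta and gamma random variables: Stein operators and distributional theory. \emph{Braz. J. Probab. Stat.} \textbf{32} (2018), 437--466. arXiv:1507.07696.

\bibitem{gms} Gaunt, R. E., Mijoule, G. and Swan, Y. An algebra of Stein operators. \emph{J. Math. Anal. Appl.} \textbf{469} (2019), 260--279. arXiv:1604.06819.

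\bibitem{gr} Goldstein, L. and Reinert, G. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} \textbf{7} (1997), 935--952.

\bibitem{pakes} Pakes, A. G. Characterization by invariance under length-biasing and random scaling. \emph{J. Statist. Plann. Inference} \textbf{63} (1997), 285--310.

\bibitem{pk} Pakes, A. G. and Khattree, R. Length-biasing, characterizations of laws and the moment problem. \emph{Austral. J. Statist.} \textbf{34} (1992), 307--322.

\bibitem{prr13} Pek\"oz, E. A., R\"ollin, A. and Ross, N. Degree asymptotics with rates for preferential attachment random graphs. \emph{Ann. Appl. Probab.} \textbf{23} (2013), 1188--1218.

\bibitem{prr16} Pek\"oz, E. A., R\"ollin, A. and Ross, N. Generalized gamma approximation with rates for urns, walks and trees. \emph{Ann. Probab.} \textbf{44} (2016), 1776--1816.

\bibitem{rs} Rapin, F. and Swan, Y. Representations of solutions to Stein equations and their derivatives over their support. arXiv:2609.17881 (2026).

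\bibitem{stein} Stein, C. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{2} (1972), 583--602.

\bibitem{wasow} Wasow, W. \emph{Asymptotic Expansions for Ordinary Differential Equations.} Interscience, New York, 1965.

\end{thebibliography}
\end{document}
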